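# Minimal models for Rota–Baxter systems and other graph operators over general operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Wang and Zhou constructed the minimal model of the operad of associative Rota–Baxter systems. We extend their theorem in two directions at once. Associative algebras are replaced by algebras over an operad $\mathcal P$. The defining identities are replaced by the condition that the graph of an operator be a subalgebra of $A\otimes C$, where $C$ is a finite-dimensional algebra. We obtain explicit minimal models for Rota–Baxter operators of every weight over ten classical operads, and for Reynolds operators over every Koszul operad. We also show that the Rota–Baxter statement fails for some Koszul operads.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero and $\mathcal P$ is an operad of vector spaces with $\mathcal P(0)=0$ and $\mathcal P(1)=k$.

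### Known results

A *Rota–Baxter system* is an associative algebra with operators $R,S$ such that
$$R(a)R(b)=R\big(R(a)b+aS(b)\big),\qquad S(a)S(b)=S\big(R(a)b+aS(b)\big).$$
The main theorem of Qin–Wang–Zhou [QWZ] gives the minimal model of the corresponding operad. Explicit minimal models are also known for:

- associative Rota–Baxter algebras of any weight (Wang–Zhou [WZ]);
- Rota–Baxter Lie algebras of any weight (Chen–Wang–Zhou [CWZ], August 2026);
- associative differential algebras of any weight [CGWZ];
- associative Nijenhuis algebras [SWZZ].

Each of these papers treats one kind of operator over one operad. Ordinary derivations over a Koszul operad are treated in [DL]. Dotsenko and Khoroshkin [DK] computed the Quillen homology of the commutative and associative Rota–Baxter operads. Yang [Y] constructed a controlling $L_\infty$-algebra for extended associative Rota–Baxter algebras.

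### Graph operators

Fix a finite-dimensional unital associative algebra $C$ and a vector space decomposition $C=E\oplus W$ with $E\neq0$. Write $\varepsilon:C\to E$ and $\pi:C\to W$ for the projections. We always assume that **$C$ is commutative or $\mathcal P$ is nonsymmetric**. Nonsymmetric operads are regarded as symmetric ones in the usual way.

For a $\mathcal P$-algebra $A$, the space $A\otimes C$ is then a $\mathcal P$-algebra. The coefficients in $C$ are multiplied, in planar order if $\mathcal P$ is nonsymmetric.

A *graph operator* on $A$ is a linear map $T:A\otimes E\to A\otimes W$ whose graph is a subalgebra of $A\otimes C$. Let $\mathcal P_{C,W}$ be the operad of $\mathcal P$-algebras with a graph operator. Multiplying two elements of the graph gives the following examples.

| Operator | $C$ | $W$ | $E$ |
|---|---|---|---|
| Rota–Baxter system | upper triangular $2\times2$ matrices | diagonal matrices | $ke_{12}$ |
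| Extended Rota–Baxter: $Ra\,Rb=R(Ra\,b+a\,Rb+\lambda ab)+\kappa ab$ | $k[z]/(z^2-\lambda z+\kappa)$ | $k1$ | $kz$ |
| Matching Rota–Baxter: $R_ia\,R_jb=R_i(a\,R_jb)+R_j(R_ia\,b)+\lambda_jR_i(ab)$ | $k1\oplus E$, with $e_ie_j=\lambda_je_i$ | $k1$ | $\langle e_1,\dots,e_q\rangle$ |
| Reynolds: $Ra\,Rb=R(Ra\,b+a\,Rb-Ra\,Rb)$ | $k[z]/(z^2)$ | $k(1-z)$ | $kz$ |
| Differential: $R(ab)=Ra\,b+a\,Rb+\lambda Ra\,Rb$ | $k[z]/(z^2-\lambda z)$ | $kz$ | $k1$ |

The second row with $\kappa=0$ gives Rota–Baxter operators of weight $\lambda$.

### The main theorem

Let $\mathcal P'(r)=\mathcal P(r+1)$, with the last input marked, and put
$$U(Z)=\bigoplus_{r\ge0}\mathcal P'(r)\otimes_{\mathbb S_r}Z^{\otimes r}=k\oplus\overline U(Z).$$
Composition at the marked input makes $U(Z)$ an associative algebra, the enveloping algebra of the free algebra $\mathcal P(Z)$. We use three notions.

- $\mathcal P$ is *PBW* if $\mathcal P'$ is a free right $\mathcal P$-module. This is Khoroshkin's PBW property for enveloping algebras [Kh].
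- $\mathcal P$ is *left-free* if $U(Z)$ is a free left $U(Y)$-module for every pair of vector spaces $Y\subset Z$.
- For an operad $\mathcal O$, $\operatorname{di}\mathcal O$ is the aritywise tensor product $\mathrm{Perm}\otimes\mathcal O$.

Section 2 defines, by a closed formula, a quasi-free dg operad $\mathcal Q$ with a surjection onto $\mathcal P_{C,W}$.

**Theorem.** *Assume one of the following.*

**(a)** *$\mathcal P$ is PBW, and $W$ either contains an invertible element of $C$ or has codimension one.*

**(b)** *$W=k1$, and $\mathcal P$ is left-free or equals $\operatorname{di}\mathcal O$ with $\mathcal O$ left-free.*

**(c)** *$\mathcal P$ is arbitrary, and either $W$ is an ideal of codimension one, or for every $r\geq2$ some product of $r$ elements of $W$ lies outside $W$.*

*Then $\mathcal Q\to\mathcal P_{C,W}$ is a quasi-isomorphism. If $\mathcal P$ is Koszul and $E\cdot E\subset E$, then $\mathcal Q$ is the minimal model. Moreover, every free $\mathcal P_{C,W}$-algebra is free as a $\mathcal P$-algebra, and so is the graph of its operator.*

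**Corollary.** *$\mathcal Q$ is the minimal model for:*

1. *Rota–Baxter systems over every nonsymmetric Koszul PBW operad, including $\mathrm{As}$ and $\mathrm{Dend}$;*
2. *Rota–Baxter operators of any weight, and finite matching families of weight zero, over each of*
$$\mathrm{As},\ \mathrm{Com},\ \mathrm{Lie},\ \mathrm{Pois},\ \mathrm{PreLie},\ \mathrm{Perm},\ \mathrm{Leib},\ \mathrm{Zinb},\ \mathrm{Dend},\ \mathrm{Dias};$$
3. *Reynolds operators, and differential operators of any weight, over every Koszul operad.*

The theorem of [QWZ] is the case $\mathrm{As}$ of item 1. The minimal models of [WZ] and [CWZ] are the cases $\mathrm{As}$ and $\mathrm{Lie}$ of item 2 with one operator. That of [CGWZ] is the associative differential case of item 3.

To my knowledge the theorem is new, as are the remaining Rota–Baxter, matching and Reynolds models in the corollary. Even for associative algebras, it gives a resolution for every hyperplane in every finite-dimensional unital algebra.

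Section 8 shows that Koszulness of $\mathcal P$ alone does not suffice in items 1 and 2. I do not claim that (a)–(c) are necessary, and Nijenhuis operators are not treated here.

Describing Rota–Baxter operators by graphs is classical. The idea of viewing a homotopy Rota–Baxter operator as an $\infty$-morphism out of a descendent structure appears in the work of Wang and Zhou. Our acyclicity proof uses no Gröbner basis. We construct the free algebra and its graph simultaneously as free $\mathcal P$-algebras (§§4–6), and show that this forces acyclicity (§3).

## 2. The dg operad $\mathcal Q$

Let $\mathcal K$ be the Koszul dual cooperad of $\mathcal P$ if $\mathcal P$ is Koszul, and the bar construction of $\mathcal P$ otherwise.

For a complex $(D,d)$, we also write $d$ for the induced map on the cofree coalgebra $\mathcal K(D)$, including the differential of $\mathcal K$. Let $\mathrm{pr}:\mathcal K(D)\to D$ be the projection. A map $g:\mathcal K(D)\to D$ extends uniquely to a coderivation $\hat g$. A degree zero map $F:\mathcal K(D)\to D'$ extends uniquely to a coalgebra morphism $\tilde F$. Put $\partial g=dg-(-1)^{|g|}gd$.

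We use the following standard facts [LV, Chapters 6, 7, 10, 11].

**(K1)** $\mathcal K=k\,\mathrm{id}\oplus\overline{\mathcal K}$, where $\overline{\mathcal K}$ lies in arities $\ge2$ and homological degrees $\ge1$. The map $\Omega\mathcal K\to\mathcal P$ is a quasi-isomorphism.

**(K2)** An $\Omega\mathcal K$-algebra is a complex $D$ with a degree $-1$ map $m:\mathcal K(D)\to D$, vanishing on $D$, such that $\partial m=-m\hat m$. Its bar complex is $\mathrm{Bar}(D)=(\mathcal K(D),d+\hat m)$.

**(K3)** The inclusion $Z\to\mathrm{Bar}(\mathcal P(Z))$ and the projection $\mathrm{Bar}(\mathcal P(Z))\to Z$ are quasi-isomorphisms.

Let $\mathcal Q$ be the free graded operad on $G=G^m\oplus G^T$, where
$$G^m=s^{-1}\overline{\mathcal K},\qquad G^T(r)=W^*\otimes\mathcal K(r)\otimes E^{\otimes r}\quad(r\ge1).$$
An algebra $D$ over this graded operad has two structure maps: a map $m:\mathcal K(D)\to D$ of degree $-1$ vanishing on $D$, and a map $T:\mathcal K(D\otimes E)\to D\otimes W$ of degree zero. Let $m_C$ be the extension of $m$ to $D\otimes C$. Set
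$$F=\mathrm{pr}+T:\mathcal K(D\otimes E)\to D\otimes C,\qquad m_E=\varepsilon\,m_C\tilde F .$$
Define a derivation of $\mathcal Q$ by
$$\boxed{\ \partial m=-m\hat m,\qquad \partial T=T\hat m_E-\pi\,m_C\tilde F.\ }\tag{1}$$

**Lemma 1.** *This derivation squares to zero, and $m_E$ makes $D\otimes E$ an $\Omega\mathcal K$-algebra for every dg $\mathcal Q$-algebra $D$. We have $H_0(\mathcal Q)=\mathcal P_{C,W}$. If $\mathcal P$ is Koszul and $E\cdot E\subset E$, then $\mathcal Q$ is minimal.*

*Proof.* Let $D$ be a free graded $\mathcal Q$-algebra with the induced derivation $d$, not yet known to square to zero. Put $b_C=d+\hat m_C$ and $b_E=d+\hat m_E$.

By the standing assumption on $C$, the first equation of (1) also holds for $m_C$. Hence $b_C^2=d^2$. The second equation, together with the definition of $m_E$, says that $\partial F=F\hat m_E-m_C\tilde F$. Equivalently, $\tilde Fb_E=b_C\tilde F$.

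Write $b_E^2=d^2+\hat\rho$, where $\rho=\partial m_E+m_E\hat m_E$. Then
$$F(d^2+\hat\rho)=d^2F.$$
Apply $\varepsilon$. Since $\varepsilon F=\mathrm{pr}$ commutes with $d$, we get $\rho=0$. Hence $Fd^2=d^2F$, that is, $\partial^2T=0$. Also $\partial^2m=0$, because this holds in $\Omega\mathcal K$. Operadic identities are detected on free algebras, so the first sentence of the lemma follows.

The generators of degree zero are those of $\Omega\mathcal K$ and the unary part $T_1$ of $T$. The degree one generators in $G^m$ impose the relations of $\mathcal P$. Those in $G^T$ impose
$$T_1\,\varepsilon\,p(F_1b_1,\dots,F_1b_r)=\pi\,p(F_1b_1,\dots,F_1b_r),\qquad F_1=1+T_1,$$
for the generating operations $p$ of $\mathcal P$. This says that the graph of $T_1$ is a subalgebra.

As in [QWZ], minimality means that the differential is decomposable and triangular for some filtration of the generators. Homological degree gives such a filtration. If $\mathcal K$ has zero differential, the only possible linear terms in (1) have coefficients $\pi(e_1\cdots e_r)$ with $e_i\in E$. These vanish when $E\cdot E\subset E$. ∎

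For associative Rota–Baxter systems, write $F=\left(\begin{smallmatrix}y&\mathrm{id}\\0&z\end{smallmatrix}\right)$ and write $x_p$ for the suspended multiplications. The three entries of $m_C\tilde F$ are the sums of all terms
$$x_p\{y,\dots,y\},\qquad x_p\{y,\dots,y,\mathrm{id},z,\dots,z\},\qquad x_p\{z,\dots,z\}.$$
So (1) is the differential of [QWZ, Appendix A].

## 3. A criterion for acyclicity

Let $\mathcal V_n$ be the symmetric monoidal category of vector spaces graded by the subsets $I$ of $[n]=\{1,\dots,n\}$, with
$$(V\otimes V')_I=\bigoplus_{I=I'\sqcup I''}V_{I'}\otimes V'_{I''}.$$
It is obtained from $\mathbb N^n$-graded spaces by discarding the degrees that are not squarefree, so §2 applies in it. If $Z_\emptyset=0$ and $\mathcal M$ is a symmetric collection, then
$$\mathcal M(Z)_I=\bigoplus_{\{I_1,\dots,I_r\}}\mathcal M(r)\otimes Z_{I_1}\otimes\dots\otimes Z_{I_r},\tag{2}$$
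where the sum runs over the set partitions of $I$.

Let $X=\langle x_1,\dots,x_n\rangle$, with $x_i$ in degree $\{i\}$. Then $\mathcal M(X)_{[n]}=\mathcal M(n)$. Fix a basis $(w_i)$ of $W$ and the dual basis $(t_i)$ of $W^*$.

**Definition.** A *system* in $\mathcal V_n$ consists of an object $Y$ with $Y_\emptyset=0$ and a graded map
$$\phi:Y\to A\otimes E,\qquad\text{where } A=\mathcal P(Z),\quad Z=X\oplus(W^*\otimes Y).$$
We require $Y$ to have a well-ordered homogeneous basis such that each $\phi(y)$ involves only $X$ and generators $t\otimes y'$ with $y'<y$.

Given a system, put $B=\mathcal P(Y)$. Let $f:B\to A\otimes C$ be the $\mathcal P$-algebra morphism with
$$f(y)=\phi(y)+\sum_i(t_i\otimes y)\otimes w_i .\tag{3}$$
The system is *complete* if $\varepsilon f:B\to A\otimes E$ is bijective.

**Proposition 2.** *If a complete system exists for every $n$, then all the conclusions of the Theorem hold.*

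*Proof.* Fix a complete system. The map $T=\pi f(\varepsilon f)^{-1}$ has graph $f(B)$, so it is a graph operator. Thus $A$ is a $\mathcal Q$-algebra in homological degree zero, and $\varepsilon f$ identifies $B$ with $(A\otimes E,m_E)$. We show that the morphism $\mathcal Q(X)\to A$ extending the identity of $X$ is a quasi-isomorphism.

*Step 1: a complex attached to a $\mathcal Q$-algebra.* Let $\Lambda=\mathcal Q(1)$. This is the tensor algebra on $G(1)=W^*\otimes E$, and it is also a quotient operad of $\mathcal Q$. Let $J$ be the kernel of the multiplication map $\Lambda\otimes\mathcal Q\to\Lambda$, which is zero in arities $\geq2$. Then $J$ is a dg right $\mathcal Q$-module. For $g\in G$ put
$$[g]=1\otimes g\quad(\text{arity}\ge2),\qquad [g]=1\otimes g-g\otimes\mathrm{id}\quad(\text{arity }1).$$

As a graded right module, $J$ is free on $\Lambda\otimes[G]$. To see this, write $\mathcal Q=k\,\mathrm{id}\oplus(G\circ\mathcal Q)$. Consider the endomorphism of $\Lambda\otimes\mathcal Q$ that fixes $\Lambda\otimes\mathrm{id}$ and sends $\lambda\otimes g(q_1,\dots,q_r)$ to $\lambda[g](q_1,\dots,q_r)$. It is unitriangular for the number of vertices in the second factor, so it is bijective. It sends $\Lambda\otimes(G\circ\mathcal Q)$ into $J$, and $\Lambda\otimes\mathrm{id}$ is a complement of $J$. This proves the claim.

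For a dg $\mathcal Q$-algebra $D$ in $\mathcal V_n$ with $D_\emptyset=0$, define
$$\mathbb L(D)=\mathrm{Cone}\big(J\circ_{\mathcal Q}D\to\Lambda\otimes D\big).$$
Its underlying graded space is $\Lambda\otimes(D\oplus sG(D))$. The exact sequence $0\to J(X)\to\Lambda\otimes\mathcal Q(X)\to\Lambda\otimes X\to0$ shows that
$$\Lambda\otimes X\hookrightarrow\mathbb L(\mathcal Q(X))\quad\text{is a quasi-isomorphism.}\tag{4}$$

*Step 2: $\mathbb L$ detects quasi-isomorphisms.* The subcomplex
$$\mathbb L^1(D)=\mathrm{Cone}\big(\Lambda\otimes G(1)\otimes D\to\Lambda\otimes D\big)$$
is the standard resolution of the module $D$ over the tensor algebra $\Lambda$. So it is naturally quasi-isomorphic to $D$.

Filter $\mathbb L(D)/\mathbb L^1(D)$ by the homological degree of the generator in $G$. This filtration is exhaustive and bounded below. By (2), the associated graded complex in degree $I$ is a sum of shifts of complexes $D_{I_1}\otimes\dots\otimes D_{I_r}$ with $r\ge2$. In particular every $I_j$ is a proper subset of $I$.

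Suppose that $D\to D'$ induces a quasi-isomorphism on $\mathbb L$. If $D_{I'}\to D'_{I'}$ is a quasi-isomorphism for all $I'\subsetneq I$, then so is the map on $(\mathbb L/\mathbb L^1)_I$, and hence so is the map on $\mathbb L^1_I$. By induction on $|I|$, the map $D\to D'$ is a quasi-isomorphism.

*Step 3: an exact sequence.* Let $J^m\subset J$ be the submodule generated by $\Lambda\otimes[G^m]$. By the first equation of (1), it is a dg submodule, and the cone of $J^m\circ_{\mathcal Q}D\to\Lambda\otimes D$ is $\Lambda\otimes\mathrm{Bar}(D)$.

Every tree occurring in $m_C\tilde F$, and hence in $m_E$, has its root in $G^m$. Also
$$1\otimes T_1m_E=[T_1]m_E+T_1\otimes m_E,$$
and the last term lies in $J^m$. So modulo $J^m$, the second equation of (1) becomes $\partial[T]=[T]\hat m_E$. We obtain an exact sequence of complexes
$$0\to\Lambda\otimes\mathrm{Bar}(D)\to\mathbb L(D)\to\Lambda\otimes W^*\otimes s\,\mathrm{Bar}(D\otimes E,m_E)\to0 .\tag{5}$$

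*Step 4: the case $D=A$.* Both $A$ and $B$ are free $\mathcal P$-algebras. By (K3), the connecting homomorphism of (5) is a map
$$\Lambda\otimes W^*\otimes Y\to\Lambda\otimes Z=(\Lambda\otimes X)\oplus(\Lambda\otimes W^*\otimes Y).$$
Write $\phi(y)=\sum_ja_j\otimes e_j$, and let $\bar a_j\in Z$ be the linear part of $a_j$. By (3), $T\phi(y)=\sum_i(t_i\otimes y)\otimes w_i$. So the connecting homomorphism is
$$\lambda\otimes t\otimes y\longmapsto\lambda\otimes(t\otimes y)-\sum_j\lambda\cdot(t\otimes e_j)\otimes\bar a_j .$$
Its component in $\Lambda\otimes W^*\otimes Y$ is unitriangular for the well-order, hence bijective. Therefore $\Lambda\otimes X\hookrightarrow\mathbb L(A)$ is a quasi-isomorphism.

By (4) and Step 2, $\mathcal Q(X)\to A$ is a quasi-isomorphism. In degree $[n]$, this says that $\mathcal Q(n)$ has homology only in degree zero. Lemma 1 now gives the statements about resolutions and minimal models, and also $A\cong\mathcal P_{C,W}(X)$.

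*Step 5: freeness.* Choose an equivariant complement $\mathcal Z$ of the decomposables of the left $\mathcal P$-module $\mathcal P_{C,W}$. Evaluated on $X$, the map $\mathcal P\circ\mathcal Z\to\mathcal P_{C,W}$ is a morphism between free algebras in $\mathcal V_n$ that is bijective on indecomposables. Such a morphism is bijective, because the filtration by word length is finite. So $\mathcal P\circ\mathcal Z\cong\mathcal P_{C,W}$. The same argument, with $B$ in place of $A$, applies to the graph. ∎

It remains to construct complete systems in each of the three cases.

## 4. Proof in case (c)

Suppose first that $W$ is an ideal of codimension one. Identify $E$ with $C/W=k$, so that $\varepsilon$ is an algebra homomorphism. Take $Y=\bigoplus_{j\ge0}(W^*)^{\otimes j}\otimes X$, ordered by $j$, and let $\phi$ be the evident isomorphism $Y\to Z$. Then $\varepsilon f=\mathcal P(\phi)$ is bijective.

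Now suppose that for every $r\ge2$ some product of $r$ elements of $W$ lies outside $W$. Equivalently,
$$\tau_r=\sum t_{i_1}\otimes\dots\otimes t_{i_r}\otimes\varepsilon(w_{i_1}\cdots w_{i_r})\ne0\qquad(r\geq 2).$$

We claim that in *every* system, $\varepsilon f$ is injective on the decomposables $\mathcal P_{\ge2}(Y)$. Give $X$ weight zero. Recursively, give each basis vector $y$, and all the generators $t\otimes y$, a common integer weight larger than the weight of every monomial of $\phi(y)$. Then $\varepsilon f$ does not raise weight, and its weight-preserving part is
$$p(y_1,\dots,y_r)\longmapsto\sum p(t_{i_1}\otimes y_1,\dots,t_{i_r}\otimes y_r)\otimes\varepsilon(w_{i_1}\cdots w_{i_r}).$$
This map respects the decomposition (2), refined by planar order in the nonsymmetric case. On each summand it is tensoring with $\tau_r$. So it is injective for $r\ge2$, which proves the claim.

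We now construct $Y_I$ by induction on $|I|$. The spaces $\mathcal P_{\ge2}(Y)_I$ and $M=X_I\oplus\mathcal P_{\ge2}(Z)_I$ depend only on earlier choices, as does the injection
$$\varepsilon f:\mathcal P_{\ge2}(Y)_I\to M\otimes E.$$
Let $V_0$ be a complement of its image. Put
$$V_{j+1}=(W^*\otimes V_j)\otimes E,\qquad Y_I=\bigoplus_{j\geq0}V_j.$$
Let $\phi$ be the tautological inclusion on each $V_j$. Order the new basis vectors after the old ones, by increasing $j$. Since $A_I=M\oplus(W^*\otimes Y_I)$, the map $\varepsilon f$ is bijective in degree $I$. ∎

## 5. Proof in case (a)

### Reduction to the case where $W$ contains a unit

The next lemma is a finite-dimensional form of the Gleason–Kahane–Żelazko theorem.

**Lemma 3.** *A hyperplane $W\subset C$ containing no unit is an ideal.*

*Proof.* Let $\chi$ be the functional with kernel $W$ and $\chi(1)=1$. For $c\in C$, the hyperplane $W\cap k[c]$ of $k[c]$ consists of nonunits. It therefore lies in the union of the finitely many maximal ideals of $k[c]$. Since $k$ is infinite, it equals one of them.

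Thus $\chi(c^2)=\chi(c)^2$, and so $\chi(ab+ba)=2\chi(a)\chi(b)$. For $a\in W$ and $b\in C$, this gives $\chi(ba)=-\chi(ab)$ and
$$0=\chi(a\cdot bab+bab\cdot a)=\chi(ab)^2+\chi(ba)^2=2\chi(ab)^2.$$
Hence $ab,ba\in W$. ∎

By Lemma 3 and §4, we may assume that $W$ contains a unit $w$.

### Regular pencils

The induction below needs a property stronger than injectivity of $\varepsilon f$, one that is stable under products.

A *pencil* is a linear map $h:N\to M\otimes C$, where $N$ and $M$ are vector spaces. Given pencils $h_1,h_2$, multiplication in $C$ defines a pencil
$$h_1h_2:N_1\otimes N_2\to M_1\otimes M_2\otimes C.$$
It also defines a pencil $chc'$ for $c,c'\in C$.

A linear map $\theta:C\to\mathrm{Hom}(H,H')$ turns a pencil $h$ into a linear map $\theta(h):N\otimes H\to M\otimes H'$. Call $\theta$ a *test* if it has one of the following two forms:

1. $\theta(u)$ is injective for every unit $u$ of $C$;
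2. $H=k$, $H'=E$, and $\theta(c)=\varepsilon(ucv)$ for fixed units $u,v$.

A pencil $h$ is *regular* if $\theta(h)$ is injective for every test $\theta$. In particular, $\varepsilon h$ is then injective. A direct sum of pencils is regular if and only if each summand is.

**Lemma 4.** *If $h,h_1,h_2$ are regular and $u,v$ are units, then $uhv$ and $h_1h_2$ are regular.*

*Proof.* Both kinds of tests are stable under $\theta\mapsto\theta(u\,\cdot\,v)$. This proves the first assertion.

For the second, let $\theta$ be a test, and define
$$\theta'(c)=\theta(ch_2):N_2\otimes H\to M_2\otimes H'.$$
By the first assertion, $\theta'(u)$ is injective for every unit $u$. So $\theta'$ is a test of the first kind, and $\theta(h_1h_2)=\theta'(h_1)$ is injective. ∎

### Adding one variable

We prove by induction on $n$ that *there is a complete system in $\mathcal V_n$ whose pencil $f$ is regular*. For $n=0$, take $Y=0$. Let $(Y,\phi)$ be such a system in $\mathcal V_{n-1}$, with associated $Z,A,B,f$.

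For $\xi=p(b_1,\dots,b_r,-)\in U(Y)$ with $b_j\in B$, and for $c\in C$, put
$$\delta_c(\xi)=p\big(fb_1,\dots,fb_r,(-)\otimes c\big)\in U(Z)\otimes C .$$
Assemble these maps into one graded pencil
$$\delta=\sum_i t_i\otimes\delta_{w_i}:\ U(Y)\longrightarrow\big(U(Z)\otimes W^*\big)\otimes C .$$

**Lemma 5.** *The restriction of $\delta$ to $\overline U(Y)$ is regular.*

*Proof.* Evaluating $W^*$ at the unit $w$ turns $\delta$ into $\delta_w$. So it suffices to show that $\delta_w$ is regular on $\overline U(Y)$.

By the PBW property, $\mathcal P'=\mathcal U\circ\mathcal P$, where $\mathcal U$ is any equivariant complement of the decomposables of the right module $\mathcal P'$. In the nonsymmetric case, the decomposables are homogeneous for the planar order of the inputs. We then choose $\mathcal U$, and a basis of it, to be homogeneous as well.

Thus $U(Y)=\mathcal U(B)$ and $U(Z)=\mathcal U(A)$. By (2), $\overline U(Y)$ is a direct sum of spaces $p\otimes B_{I_1}\otimes\dots\otimes B_{I_r}$, where $r\ge1$ and $p$ is a basis vector of $\mathcal U(r)$. The same holds for $\overline U(Z)$, and $\delta_w$ respects these decompositions.

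After renumbering the blocks, the restriction of $\delta_w$ to a summand is a product
$$f_{I_1}\cdots f_{I_l}\;w\;f_{I_{l+1}}\cdots f_{I_r},$$
where $f_I$ is the component of $f$ in degree $I$. This product is regular by Lemma 4. ∎

In particular, $\varepsilon\delta$ is injective on $\overline U(Y)$. Choose a graded complement $\Gamma$ of its image:
$$U(Z)\otimes W^*\otimes E=\varepsilon\delta\big(\overline U(Y)\big)\oplus\Gamma.\tag{6}$$
In $\mathcal V_n$, define for $j\geq0$
$$M_0=U(Z)\otimes x_n,\qquad V_0=M_0\otimes E,$$
$$M_{j+1}=U(Z)\otimes W^*\otimes V_j,\qquad V_{j+1}=\Gamma\otimes V_j\subset M_{j+1}\otimes E .$$

Adjoin $V=\bigoplus_jV_j$ to $Y$ as new generators, and let $\phi$ on $V_j$ be the inclusion into $M_j\otimes E$. Order the new generators after the old ones, by increasing $j$. All the new generators have degrees containing $n$, so a monomial contains at most one of them. The new free algebras are therefore
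$$B\oplus N\quad\text{and}\quad A\oplus M,\qquad\text{where } N=U(Y)\otimes V,\quad M=\bigoplus_jM_j .$$

On $B$, the map $f$ is unchanged. Each $M_j$ is a $U(Z)$-submodule, so (3) gives
$$f(\xi\otimes v)\equiv\delta(\xi)\otimes v\pmod{M_j\otimes C}\qquad(\xi\in U(Y),\ v\in V_j).\tag{7}$$
Here $\delta(\xi)\otimes v$ lies in $M_{j+1}\otimes C$.

*The new system is complete.* Put $N_0=V_0$ and $N_{j+1}=(\overline U(Y)\otimes V_j)\oplus V_{j+1}$, so that $N=\bigoplus_jN_j$. On $V$ we have $\varepsilon f=\phi$. By (7), $\varepsilon f$ maps $N_j$ into $(M_{j-1}\oplus M_j)\otimes E$, with $M_{-1}=0$. By (6), its component $N_j\to M_j\otimes E$ is bijective. Hence $\varepsilon f:N\to M\otimes E$ is bijective.

*The new pencil is regular.* Let $\theta$ be a test. There are two cases.

Suppose that $\theta(w')$ is injective for some $w'\in W$. This holds for every test of the first kind, with $w'=w$. It also holds for every test of the second kind that does not vanish on $W$. Since $\delta(1)=\sum_it_i\otimes w_i$, the map $\theta(\delta)$ is injective in degree $\emptyset$. It is injective in all other degrees by Lemma 5. By (7), $\theta(f)$ is triangular on $N\otimes H$ with injective leading components $\theta(\delta)\otimes\mathrm{id}_{V_j}$. So it is injective.

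Otherwise $\theta$ is a surjection $C\to E$ that vanishes on $W$. Then $\theta=\gamma\varepsilon$ for some $\gamma\in GL(E)$, and $\theta(f)$ is injective by completeness.

This completes the induction and proves case (a). ∎

## 6. Proof in case (b)

Here $W=k1$, so $Z=X\oplus Y$ and $f(y)=y\otimes1+\phi(y)$. We give $X$ weight zero and construct $Y$ with a positive weight grading, such that $\phi$ lowers weight by exactly one. Ordering a basis by weight then gives a system.

Let $\Delta:\mathcal P(Y)\to\mathcal P(Z)\otimes E$ be the derivation
$$\Delta\,p(y_1,\dots,y_r)=\sum_ip(y_1,\dots,\phi(y_i),\dots,y_r).$$
It lowers weight by one, while $\varepsilon f-\Delta$ lowers weight by at least two. So it suffices to make $\Delta$ bijective.

**Lemma 6.** *Work in $\mathcal V_n$ with an additional nonnegative weight grading. Let $U_1\subset U_2$ be algebras, and let $L\subset U_2$ be a homogeneous subspace such that multiplication $U_1\otimes L\to U_2$ is bijective. Given $V_{-1}$, put*
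$$V_j=L\otimes V_{j-1}\otimes E\ \text{ with weights raised by one},\qquad V=\bigoplus_{j\ge0}V_j.$$
*Let $\phi:V_j\to U_2\otimes V_{j-1}\otimes E$ be the inclusion. Suppose that a map*
$$\Delta:U_1\otimes V\to U_2\otimes(V_{-1}\oplus V)\otimes E$$
*lowers weight by exactly one, and that*
$$\Delta(\xi\otimes v)-\xi\phi(v)\in U_2\otimes V_j\otimes E\qquad(\xi\in U_1,\ v\in V_j).\tag{8}$$
*Then $\Delta$ is bijective.*

*Proof.* The map $\xi\otimes v\mapsto\xi\phi(v)$ is a bijection $U_1\otimes V_j\to U_2\otimes V_{j-1}\otimes E$. So $\Delta$ is block triangular with invertible diagonal. Since $V_j$ has weights greater than $j$, only finitely many blocks occur in each weight. ∎

For a left-free operad, any homogeneous complement $L$ of $\overline U(Y)U(Z)$ in $U(Z)$ satisfies $U(Y)\otimes L\cong U(Z)$. This is the graded Nakayama lemma in $\mathbb N^n$-graded spaces, and it passes to $\mathcal V_n$.

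**The case where $\mathcal P$ is left-free.** We induct on $n$. Given $Y\subset Z$ in $\mathcal V_{n-1}$ with $\Delta$ bijective, apply Lemma 6 with
$$U_1=U(Y),\qquad U_2=U(Z),\qquad V_{-1}=kx_n,$$
and adjoin $V$ to $Y$. In the degrees containing $n$, the source and target of $\Delta$ are those of the lemma. The Leibniz rule gives (8). So $\Delta$ is bijective in $\mathcal V_n$.

**The case $\mathcal P=\operatorname{di}\mathcal O$.** Now let $U$ denote the enveloping algebra for $\mathcal O$. An operation of $\mathcal P$ is an operation of $\mathcal O$ with a marked input, so $\mathcal P(Z)=U(Z)\otimes Z$. Substitution at the marked input is left multiplication by $U(Z)$. Substitution at any other input leaves the marked generator unchanged.

Apply Lemma 6 with
$$Y=V,\qquad U_1=U(Y),\qquad U_2=U(X\oplus Y),\qquad V_{-1}=X .$$
This is a well-founded recursion on degrees. Indeed, $L_\emptyset=k$; the space $Y_I$ depends only on the $L_{I'}$ with $I'\subsetneq I$; and $L_I$ can be chosen once the $Y_{I'}$ with $I'\subset I$ are known. The description of substitution gives (8), so $\Delta$ is bijective.

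This completes the proof of the Theorem. ∎

## 7. Proof of the Corollary

The ten listed operads are Koszul [LV, Chapters 9 and 13]. For all the operators in the Corollary, the table shows that $E\cdot E\subset E$.

**PBW operads.** The operads $\mathrm{As}$, $\mathrm{Com}$, $\mathrm{Lie}$, $\mathrm{PreLie}$ and $\mathrm{Zinb}$ are PBW [Kh]. For $\mathrm{As}$, this is just the formula $U(Z)=(k\oplus A)\otimes(k\oplus A)^{\mathrm{op}}$, with $A=\mathrm{As}(Z)$.

The operad $\mathrm{Dend}$ is also PBW. The free algebra $A=\mathrm{Dend}(Z)$ has a basis of planar binary trees with labelled vertices. The algebra $U(Z)$ has a basis of such trees with one marked vertex. Write $U(Z)=U_0\oplus U_l\oplus U_r$, according as the mark is at the root, in the left subtree, or in the right subtree. The operations $b\succ(-)\prec b'$, where either factor may be omitted, identify $U_0$ with $(k\oplus A)^{\otimes2}$.

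Let $\xi\in U_0\oplus U_r$ and $a\in A$ be trees. Then $\xi\succ a$ is the tree obtained by grafting $\xi$ on the leftmost leaf of $a$, plus trees whose path from the root to the mark begins with fewer left steps. Hence $\succ$ gives a bijection $(U_0\oplus U_r)\otimes A\to U_l$. Symmetrically, $\prec$ gives a bijection $A\otimes(U_0\oplus U_l)\to U_r$. So $\mathrm{Dend}'$ is freely generated by the alternating composites of $(-)\succ a$ and $a\prec(-)$, applied to $b\succ(-)\prec b'$.

Case (a) now gives item 1, and item 2 for these six operads.

**The remaining four operads.** Let $\mathfrak l$ be the free Lie algebra on $Z$. For $\mathrm{Com}$, $\mathrm{Lie}$, $\mathrm{As}$ and $\mathrm{Pois}$, the algebra $U(Z)$ is the universal enveloping algebra of, respectively,
$$Z\ \text{(abelian)},\qquad\mathfrak l,\qquad\mathfrak l\times\mathfrak l,\qquad\mathfrak l\ltimes\mathfrak l_{\mathrm{ad}}.$$
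In the last case, $\mathfrak l$ acts by brackets and the abelian ideal $\mathfrak l_{\mathrm{ad}}$ acts by multiplications. A subspace of $Z$ gives a Lie subalgebra in each case. By the classical Poincaré–Birkhoff–Witt theorem, these four operads are left-free.

We also have $\mathrm{Perm}=\operatorname{di}\mathrm{Com}$, $\mathrm{Leib}=\operatorname{di}\mathrm{Lie}$ and $\mathrm{Dias}=\operatorname{di}\mathrm{As}$ (Chapoton; see [V]). Case (b) gives the rest of item 2.

**Item 3.** For Reynolds operators, $(1-z)^r=1-rz\notin k(1-z)$ for all $r\ge2$. For differential operators, $W$ is an ideal of codimension one. Both fall under case (c). ∎

## 8. Koszulness alone is not enough

Let $\mathcal N$ be the nonsymmetric operad with one binary operation and relations $(ab)c=a(bc)=0$. It is quadratic and monomial, hence Koszul.

**Proposition 7.** *Take $\mathcal P=\mathcal N$. For Rota–Baxter systems, and for Rota–Baxter operators of weight zero, $\mathcal Q(5)$ has nonzero homology in some odd degree.*

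*Proof.* We count nonsymmetric operations. Put $\nu=\dim W\in\{1,2\}$. In both cases $W$ is a subalgebra, and $E$ is a one-dimensional ideal with square zero. So (1) is homogeneous if $G^m$ has weight zero and $G^T(r)$ has weight $r$.

Each component of $\mathcal Q$ of fixed arity and weight is finite-dimensional. Let $\Phi(x,t)$ be the generating series of their Euler characteristics, with $x$ recording arity and $t$ recording weight.

The space $\mathcal K(r)$ lies in degree $r-1$ and has a basis of planar binary trees with $r$ leaves. Hence $g(x)=\sum_r(-1)^{r-1}\dim\mathcal K(r)\,x^r$ satisfies $g+g^2=x$. The generators of $\mathcal Q$ have Euler series $x-g(x)+\nu g(tx)$. Since $\mathcal Q$ is free as a graded operad,
$$g(\Phi)=x+\nu y,\qquad\text{where } y=g(t\Phi)=t\Phi-t^2\Phi^2+O(t^3).$$
With $p=x+x^2$, this becomes $\Phi=p+\nu(1+2x)y+\nu^2y^2$. The coefficient of $t^2$ in $\Phi$ is therefore
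$$\nu^2(1+2x)^2p+\nu^2p^2-\nu(1+2x)p^2 .$$
Its coefficient of $x^5$ is $-2\nu$. A complex with negative Euler characteristic has nonzero homology in some odd degree. ∎

## References

- **[CGWZ]** J. Chen, L. Guo, K. Wang, G. Zhou, *Koszul duality, minimal model and $L_\infty$-structure for differential algebras with weight*, Adv. Math. 437 (2024).
- **[CWZ]** J. Chen, K. Wang, G. Zhou, *Deformations and homotopy theory of Rota-Baxter Lie algebras*, arXiv:2608.17790.
- **[DK]** V. Dotsenko, A. Khoroshkin, *Quillen homology for operads via Gröbner bases*, Doc. Math. 18 (2013).
- **[DL]** M. Doubek, T. Lada, *Homotopy derivations*, J. Homotopy Relat. Struct. 11 (2016).
- **[Kh]** A. Khoroshkin, *PBW property for associative universal enveloping algebras over an operad*, arXiv:1807.05873.
- **[LV]** J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.
- **[QWZ]** Y. Qin, K. Wang, G. Zhou, *Deformation theory and Koszul duality for Rota-Baxter systems*, arXiv:2503.01316.
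- **[SWZZ]** C. Song, K. Wang, Y. Zhang, G. Zhou, *Deformations and homotopy theory of Nijenhuis associative algebras*, arXiv:2412.17253.
- **[V]** B. Vallette, *Manin products, Koszul duality, Loday algebras and Deligne conjecture*, arXiv:math/0609002.
- **[WZ]** K. Wang, G. Zhou, *The minimal model of Rota-Baxter operad with arbitrary weight*, arXiv:2203.02960.
- **[Y]** J. Yang, *Deformation theory and the controlling $L_\infty$-structure of extended Rota-Baxter algebras*, arXiv:2609.01304.
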